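\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Pointwise-recurrent maps]{Pointwise-recurrent maps of hereditarily locally connected continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continuous self-map $f$ of a hereditarily locally connected continuum is pointwise-recurrent if and only if it is conjugate to an irrational rotation of the circle or is a regularly almost periodic homeomorphism. In the second case every local cut point is periodic. An example shows that injectivity, equicontinuity and periodicity of local cut points can all fail on a locally connected rational continuum.
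\end{abstract}
\maketitle

\section{\bf Introduction}

On simple one-dimensional spaces, a continuous map all of whose points are recurrent is very rigid. Mai \cite{Mai} proved that such a map of a graph is a periodic homeomorphism, unless it is conjugate to an irrational rotation of the circle. Naghmouchi \cite{N1} treated two classes of dendrites. When the branch points form a discrete set, the map is a homeomorphism whose cut points are periodic. When there are countably many endpoints, it is a homeomorphism all of whose points are periodic. Blokh \cite{Bl} removed both restrictions, and obtained periodicity of cut points on all uniquely arcwise connected, locally arcwise connected spaces. Pointwise-recurrent maps of local dendrites are known to be equicontinuous (see \cite[Proposition 11]{DK} and the reference given there), and Yu, Wang and Shi \cite{YWS} extended Mai's theorem to quasi-graphs.

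Each of these spaces contains at most finitely many circles. For curves with infinitely many circles, the results we know assume more about the map. Naghmouchi \cite{N2} studied recurrence and equicontinuity for \emph{homeomorphisms} of regular curves. Daghar \cite{Da} proved that a \emph{minimal} map of a finitely Suslinian continuum is conjugate to an irrational rotation. Here we describe all pointwise-recurrent maps, invertible or not, on the larger class of hereditarily locally connected continua, and we show that the description fails in the next class of curves.

We first fix the terminology, following \cite{Nad}. A \emph{continuum} is a nonempty compact connected metric space. It is \emph{hereditarily locally connected} (\emph{hlc}) if all its subcontinua are locally connected. It is \emph{regular} (resp. \emph{rational}) if it has a base of open sets with finite (resp. countable) boundaries. It is \emph{finitely Suslinian} if, for each $\varepsilon>0$, every family of pairwise disjoint subcontinua of diameter at least $\varepsilon$ is finite. The following implications are classical (see \cite{Ku}, \cite{Nad}):
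\begin{gather*}
\text{graph or dendrite}\Rightarrow\text{local dendrite}\Rightarrow\text{regular}\Rightarrow\text{finitely Suslinian}\\
\Rightarrow\text{hlc}\Rightarrow\text{locally connected and rational}.
\end{gather*}
A point $x$ of a locally connected continuum is a \emph{local cut point} if $U\setminus\{x\}$ is disconnected for some connected open set $U\ni x$.

Let $f$ be a continuous self-map of a compact metric space $(X,d)$. The \emph{orbit} of $x$ is the sequence $(f^n(x))_{n\ge0}$, and $\omega_f(x)$ is the set of its limit points. A set $K$ is \emph{invariant} if $f(K)\subset K$. A \emph{minimal set} is a set which is minimal among nonempty closed invariant sets. The map $f$ is called
\begin{itemize}
\item[-] \emph{pointwise-recurrent} if $x\in\omega_f(x)$ for every $x\in X$;
\item[-] \emph{minimal} if $X$ is a minimal set;
\item[-] \emph{equicontinuous} if the family $\{f^n:n\geq0\}$ is equicontinuous;
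\item[-] \emph{regularly almost periodic} if for every $\varepsilon>0$ there is $k\ge1$ such that $d(f^{kn}(x),x)\le\varepsilon$ for all $x\in X$ and $n\ge0$.
\end{itemize}
An \emph{adding machine} is a minimal translation of an infinite, totally disconnected, compact metrizable abelian group.

We prove the following results.

\begin{thm}\label{main}
Let $X$ be a hereditarily locally connected continuum and $f:X\to X$ a continuous map. Then $f$ is pointwise-recurrent if and only if one of the following holds:
\begin{itemize}
\item[(1)] $X$ is a circle and $f$ is conjugate to an irrational rotation;
\item[(2)] $f$ is a regularly almost periodic homeomorphism.
\end{itemize}
In both cases $f$ is an equicontinuous homeomorphism. In case $(2)$, every local cut point is periodic, and on each infinite orbit closure $f$ is conjugate to an adding machine.
\end{thm}

\begin{cor}\label{count}
Let $X$ be a hlc continuum, other than a circle, in which all but countably many points are local cut points. Then a continuous map $f:X\to X$ is pointwise-recurrent if and only if it is a homeomorphism and every point is periodic.
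\end{cor}

The local cut points of a dendrite are its cut points. So these statements contain both theorems of \cite{N1}, and they also apply to curves such as the Sierpi\'nski triangle.

\begin{thm}\label{sharp}
There are a locally connected rational continuum $X$ and a pointwise-recurrent map $f:X\to X$ which is not injective, is not equicontinuous, and has a non-periodic local cut point. There is also such a continuum with a pointwise-recurrent homeomorphism having the last two properties.
\end{thm}

\begin{rem}\rm
The main step towards Theorem \ref{main} concerns maps with a dense orbit (Section 3). It builds on two earlier ideas. Daghar \cite{Da} collapses the continua whose iterates shrink to points, and then applies Kato's version \cite{Ka} of Ma\~n\'e's theorem \cite{Man} on minimal sets of expansive systems. His proof that this collapse is possible uses the finitely Suslinian property, and Kato's theorem is applied using minimality. We have neither assumption. Instead we run Ma\~n\'e's cutting argument inside a minimal family of subcontinua, and use it to produce a non-recurrent point.
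\end{rem}

\section{\bf Preliminaries}

We write $B(x,r)$ for open balls, and $C(X)$ for the compact space of subcontinua of $X$ with the Hausdorff metric $d_H$. Connected open subsets of a locally connected continuum are arcwise connected. We also use the boundary bumping theorem: if $E$ is a proper closed subset of a continuum, then every component of $E$ meets the boundary of $E$. Both facts are in \cite{Nad}.

\begin{thm}[{\cite[Theorem 10.4]{Nad}}]\label{conv}
A continuum $X$ is hlc if and only if no nondegenerate $L\in C(X)$ is a limit of subcontinua disjoint from $L$.
\end{thm}

\begin{lem}\label{hlc}
Let $X$ be a hlc continuum, $K\subset X$ a nonempty closed set, and $\varepsilon>0$.
\begin{itemize}
\item[(a)] There is $\delta>0$ such that every connected subset of $\{x:0<d(x,K)<\delta\}$ has diameter less than $\varepsilon$.
\item[(b)] Only finitely many components of $X\setminus K$ have diameter at least $\varepsilon$.
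\item[(c)] A compact family $\cK\subset C(X)$ of nondegenerate continua has members $A_1,\dots,A_m$ such that every member of $\cK$ meets some $A_i$.
\item[(d)] The quotient $X/K$ is hlc, and so is every continuum which is the image of $X$ under a continuous map with connected fibers.
\end{itemize}
\end{lem}

\begin{proof}
If (a) fails, there are arcs of diameter at least $\varepsilon/2$ in the open sets $\{0<d(\cdot,K)<1/n\}$. If (b) fails, there are such arcs in pairwise distinct components of $X\setminus K$, and these components are open. In both cases a subsequence of the arcs converges to a nondegenerate continuum in $K$, contrary to Theorem \ref{conv}.

By the same theorem, each $L\in\cK$ has a neighborhood in $C(X)$ whose members all meet $L$. Compactness gives (c).

Suppose that a nondegenerate continuum $L\subset X/K$ is a limit of continua $L_n$ disjoint from it. Take an open set $U$ meeting $L$ such that $\overline U$ misses the collapsed point and does not contain $L$. By boundary bumping, suitable components of $L_n\cap\overline U$ converge along a subsequence to a nondegenerate subcontinuum of $L$. Since $\overline U$ embeds in $X$, this is impossible. Finally, under a continuous surjection with connected fibers, each subcontinuum is the image of a subcontinuum of $X$, so it is locally connected.
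\end{proof}

Restrictions to closed invariant sets, factors and iterates of a pointwise-recurrent map are pointwise-recurrent (for iterates see \cite{BC}). For such a map, $\omega_f(x)$ is the closure of the orbit of $x$.

\begin{lem}\label{rec}
Let $f$ be a pointwise-recurrent map of a locally connected continuum.
\begin{itemize}
\item[(a)] If $K$ is closed and invariant, then $f(K)=K=f^{-1}(K)$. In particular the complement of $K$ is invariant.
\item[(b)] If $C$ is a component of an open invariant set, then $f^k(C)\subset C$ for some $k\ge1$.
\item[(c)] Let $E$ be a continuum with $f^k(E)\subset E$, and let $E^*=\bigcup_{i=0}^{k-1}f^i(E)$. Then $E^*$ is closed and invariant. If $E^*$ contains a fixed point $p$, then $p\in E$ and $E^*$ is a continuum.
\end{itemize}
\end{lem}

\begin{proof}
If $f(x)\in K$, then $x\in\omega_f(x)\subset f(K)\subset K$. This gives (a). The component $C$ is open, so some $f^k(C)$ with $k\geq1$ meets $C$. This gives (b). If $p\in f^i(E)$ with $i<k$, then $p=f^{k-i}(p)\in E$, so $p$ belongs to every $f^j(E)$. This gives (c).
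\end{proof}

\section{\bf Maps with a dense orbit}

\begin{thm}\label{trans}
Let $f$ be a pointwise-recurrent map with a dense orbit on a nondegenerate hlc continuum $Y$. Then:
\begin{itemize}
\item[(i)] $f$ has no fixed point;
\item[(ii)] if $f$ is minimal, then $Y$ is a circle and $f$ is conjugate to an irrational rotation.
\end{itemize}
\end{thm}

Throughout this section, $Y$ and $f$ are as in the theorem, and we assume that $f$ either is minimal or has a fixed point $p$.

A point is \emph{transitive} if its orbit is dense. Write $x\sim y$ if $d(f^n(x),f^n(y))\to0$. By a \emph{class} we mean a class of this equivalence relation. Note that $x\sim y$ if and only if $f(x)\sim f(y)$. Moreover,
\begin{equation}\label{dist}
\text{if $z$ is transitive, the points $f^n(z)$, $n\ge0$, lie in distinct classes.}
\end{equation}
Indeed, $f^n(z)\sim f^{n+k}(z)$ with $k\geq 1$ would give $f^k=\mathrm{id}$ on $\omega_f(z)=Y$, and $Y$ would be finite.

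A continuum $L$ is \emph{shrinking} if $\diam f^n(L)\to0$. In that case it lies in a single class. We let $f$ act on $C(Y)$ by $L\mapsto f(L)$. A nonempty family $\cG\subset C(Y)$ is \emph{admissible} if it is closed, invariant, and satisfies:
\begin{itemize}
\item[(B)] if $L\in\cG$, $U\subset Y$ is open, $x\in L\cap U$ and $L\not\subset\overline U$, then there is $L'\in\cG$ with $x\in L'\subset L\cap\overline U$ and $L'\cap\partial U\ne\emptyset$.
\end{itemize}
By compactness of $C(Y)$, property (B) passes from a family to its closure, and the intersection of a downward directed collection of admissible families is admissible. Letting $U$ decrease to $\{x\}$, we see that admissible families contain singletons. An admissible family is \emph{active} if it has a non-shrinking member.

\begin{lem}\label{F}
There is an active family $\cF$ each of whose nondegenerate members contains a transitive point.
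\end{lem}

\begin{proof}
If $f$ is minimal, take $\cF=C(Y)$. Otherwise consider the closed invariant sets $K$ with $p\in K\ne Y$. They contain no transitive point, so they are stable under finite unions. Let $\cF_K$ be the closure of the family of continua in $Y\setminus K$. It is admissible by Lemma \ref{rec}(a) and boundary bumping. Hence $\cF=\bigcap_K\cF_K$ is admissible.

Fix a transitive point $z$, and let $C$ be the component of $Y\setminus K$ containing $z$. By Lemma \ref{rec}(b),(c), applied with $E=\overline C$ and $E^*=Y$, we have $p\in\overline C$. Taking a limit of arcs in $C$, we find a member of $\cF_K$ containing $z$ and $p$. By compactness $\cF$ also has such a member. It is not shrinking, because $z\not\sim p$.

Suppose that a nondegenerate $L\in\cF$ has no transitive point. Let $(V_i)$ be a countable base of nonempty open subsets of $Y\setminus\{p\}$, and let $K_i$ be the set of points whose orbits miss $V_i$. Each $K_i$ is one of the sets $K$ above, and $L\subset\bigcup_iK_i$. By Baire's theorem some $K_i$ contains a nonempty relatively open subset of $L$. By (B), $K_i$ contains a nondegenerate member of $\cF$. This member is a limit of continua in $Y\setminus K_i$, contrary to Theorem \ref{conv}.
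\end{proof}

We fix such a family $\cF$.

\begin{lem}\label{cover}
Let $\cA\subset\cF$ be a closed invariant family of shrinking continua. A continuum $L$ is shrinking in each of the following cases:
\begin{itemize}
\item[(a)] $L$ is covered by members of $\cA$ having a common point;
\item[(b)] for some $\delta>0$, $L$ is covered by members of $\cA$ of diameter at least $\delta$.
\end{itemize}
\end{lem}

\begin{proof}
For a class $Q$ containing a member of $\cA$, put
\[
\varepsilon_n(Q)=\sup\{\diam f^n(A):A\in\cA,\ A\subset Q\}.
\]
We show that $\varepsilon_n(Q)\to0$. We may assume that $Q$ contains a nondegenerate member of $\cA$, and hence a transitive point. By \eqref{dist}, the sets $f^n(Q)$ lie in distinct classes. By Lemma \ref{hlc}(c), for each $\eta>0$ only finitely many classes contain a member of $\cA$ of diameter at least $\eta$. As $\cA$ is invariant, $\varepsilon_n(Q)\le\eta$ for large $n$.

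In case (a), $\diam f^n(L)\le2\varepsilon_n(Q)$, where $Q$ is the class of the common point. In case (b), choose $A_1,\dots,A_m\in\cA$ such that each member of $\cA$ of diameter at least $\delta$ meets one of them. Let $Q_i$ be the class containing $A_i$. The connected set $f^n(L)$ is covered by $m$ sets, the $i$-th of diameter at most $3\varepsilon_n(Q_i)$. Thus $\diam f^n(L)\le3\sum_i\varepsilon_n(Q_i)\to0$.
\end{proof}

\begin{lem}\label{key}
There is a nonempty closed invariant family $\cA\subset\cF$ of shrinking continua such that every neighborhood of $\cA$ in $C(Y)$ contains the whole orbit of some non-shrinking member of $\cF$.
\end{lem}

\begin{proof}
Suppose not. Then:
\begin{itemize}
\item[$(*)$] if every neighborhood of a nonempty closed invariant family in $\cF$ contains the orbit of a non-shrinking member of $\cF$, then this family itself has a non-shrinking member.
\end{itemize}
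Every neighborhood of the intersection of a chain of active subfamilies of $\cF$ contains one of these subfamilies. By $(*)$, the intersection is active. Zorn's lemma therefore gives a minimal active family $\cG\subset\cF$. Let $\cA$ be the family of its shrinking members. Both $\cA$ and $\cG\setminus\cA$ are invariant.

\smallskip
\textit{Claim 1. The family $\cA$ is closed.}

Let $\cG'$ consist of those $L\in\cG$ such that every neighborhood of $L$ contains members of $\cA$ from infinitely many classes. This family is closed and invariant. It also satisfies (B). Indeed, write $L\in\cG'$ as a limit of members $A_n$ of $\cA$ from distinct classes, apply (B) to the $A_n$, and pass to a limit. The subcontinua of $A_n$ so obtained are shrinking and lie in the class of $A_n$.

Suppose that some $L\in\overline{\cA}$ is not shrinking. Let $\Omega$ be the set of limit points of $(f^n(L))$ in $C(Y)$. An open set $\cU$ meeting $\Omega$ contains infinitely many terms of this sequence. Given $m$, take $n_1<\dots<n_m$ with $f^{n_i}(L)\in\cU$. If $A\in\cA$ is close enough to $L$, then $A$ is nondegenerate and $f^{n_i}(A)\in\cU$ for all $i$. Since $A$ contains a transitive point, these $m$ continua lie in distinct classes. Hence $\Omega\subset\cG'$. Every neighborhood of $\Omega$ contains the orbit of some $f^n(L)$, so $\Omega$ has a non-shrinking member by $(*)$. Thus $\cG'$ is active, and $\cG'=\cG$ by minimality.

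It follows that every nonempty open subset of $\cG$ contains two disjoint continua. Let $\cU_1$ be the set of nondegenerate members of $\cG$. Given $\cU_n$, choose disjoint $A_n,B_n\in\cU_n$. Then choose an open neighborhood $\cU_{n+1}$ of $B_n$ in $\cG$, of diameter less than $1/n$, whose closure lies in $\cU_n$ and consists of continua disjoint from $A_n$. The sets $\cU_n$ have a single common member. It is nondegenerate, disjoint from every $A_n$, and equal to $\lim A_n$. This contradicts Theorem \ref{conv}.

\smallskip
\textit{Claim 2. There is a compact invariant family $\cB\subset\cG\setminus\cA$ such that for every compact $\cK\subset\cG\setminus\cA$ we have $f^N(\cK)\subset\cB$ for some $N\geq1$.}

By Claim 1 and $(*)$, $\cA$ has an open neighborhood $\cN$ whose closure contains the orbit of no member of $\cG\setminus\cA$. Put $\cB_0=\cG\setminus\cN$. Each $L\in\cG\setminus\cA$ satisfies $f^n(L)\notin\overline{\cN}$ for some $n\ge1$, and this is an open condition on $L$. So, for a compact $\cK\subset\cG\setminus\cA$, there is $N$ such that every member of $\cK$ enters $\cB_0$ at some time between $1$ and $N$. Taking $\cK=\cB_0$ shows that $\cB=\bigcup_{n\ge0}f^n(\cB_0)$ is the union of finitely many of its terms. This family has the required properties.

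\smallskip
\textit{Claim 3. There is $b\in Y$ every neighborhood of which contains a member of $\cG\setminus\cA$.}

Otherwise, by the Lebesgue number lemma, there is $\delta>0$ such that all members of $\cG$ of diameter at most $2\delta$ belong to $\cA$. Let $L\in\cG$ have diameter greater than $2\delta$. Applying (B) to the balls $B(x,\delta)$, $x\in L$, we cover $L$ by members of $\cA$ of diameter at least $\delta$. By Lemma \ref{cover}(b), $L$ is shrinking. So $\cG=\cA$, which is false.

\smallskip
\textit{Claim 4. There is $r>0$ such that every $L\in\cB$ contains some $L'\in\cG$ with $d_H(L',\cA)\ge r$ and $L'\cap B(b,r)=\emptyset$.}

Otherwise choose $L_n\in\cB$ for which this fails with $r=1/n$. Along a subsequence, $L_n\to L\in\cB$. For large $n$ we have $d_H(L_n,\cA)\ge1/n$, so $L_n$ meets $B(b,1/n)$. Let $x\in L\setminus\{b\}$, and take $x_n\in L_n$ with $x_n\to x$. For large $n$, apply (B) to $L_n$, $x_n$ and $U=\{y:d(y,b)>1/n\}$. We get a member $L_n'\subset L_n$ of $\cG$ which misses $B(b,1/n)$, contains $x_n$, and contains a point at distance $1/n$ from $b$. By the choice of $L_n$, we have $d_H(L_n',\cA)<1/n$. In the limit we obtain a member of $\cA$ containing $x$ and $b$. By Lemma \ref{cover}(a), $L$ is shrinking, a contradiction.

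\smallskip
We now construct a non-recurrent point. Let $\cK=\{L\in\cG:d_H(L,\cA)\ge r\}$, and take $N$ with $f^N(\cK)\subset\cB$. By Claim 3 there is $L_0\in\cG\setminus\cA$ inside $B(b,r)$. By Claim 2, $f^m(L_0)\in\cB$ for some multiple $m$ of $N$. Repeated use of Claim 4 gives $L_1,L_2,\ldots\in\cK$, all disjoint from $B(b,r)$, such that
\[
L_1\subset f^m(L_0),\qquad L_{j+1}\subset f^N(L_j)\quad(j\ge1).
\]
By compactness there is $x\in L_0$ with $f^{m+(j-1)N}(x)\in L_j$ for all $j\ge1$. Thus $x\in B(b,r)$, while the orbit of $x$ under $f^N$ eventually stays outside $B(b,r)$. This is impossible, since $f^N$ is pointwise-recurrent.
\end{proof}

\begin{lem}\label{factor}
The relation $\sim$ is closed and its classes are connected. The quotient $Z=Y/{\sim}$ is a nondegenerate hlc continuum. The induced map $g:Z\to Z$ satisfies:
\begin{itemize}
\item[(S)] for every $\varepsilon>0$ there is $k\ge1$ such that, for each $y\in Z$, some continuum $J$ contains $y$ and $g^k(y)$ and has $\diam g^n(J)\le\varepsilon$ for all $n\ge0$.
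\end{itemize}
\end{lem}

\begin{proof}
By a \emph{chain} we mean a finite sequence of continua in which consecutive terms meet. It \emph{joins} $x$ to $y$ if its first term contains $x$ and its last term contains $y$.

Take $\cA$ from Lemma \ref{key}. For $j\ge1$, choose a non-shrinking $L\in\cF$ whose orbit closure $\cS_j$ in $C(Y)$ lies within distance $1/j$ of $\cA$. Some subsequence of $(f^n(L))$ converges to a nondegenerate $L'\in\cS_j$. By Theorem \ref{conv}, almost all terms of this subsequence meet $L'$. So there are $n$ and $k_j\ge j$ such that $f^n(L)$ and $f^{n+k_j}(L)$ both meet $L'$. If $z\in L'$ is transitive, then
\[
L',\qquad f^{n+k_j}(L),\qquad f^{k_j}(L')
\]
is a chain joining $z$ to $f^{k_j}(z)$. Applying iterates of $f$ and passing to limits, we find that
\begin{equation}\label{chain}
\text{each $y\in Y$ is joined to $f^{k_j}(y)$ by a chain of three members of $\cS_j$.}
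\end{equation}

If $x\sim y$, then $d(f^{k_j}(x),f^{k_j}(y))\to0$. Apply \eqref{chain} to $x$ and to $y$, and let $j\to\infty$ along a subsequence. We obtain a chain of six members of $\cA$ joining $x$ to $y$. Conversely, the union of any chain of members of $\cA$ is a continuum lying in one class. Hence $\sim$ is closed and has connected classes. By Lemma \ref{hlc}(d) and \eqref{dist}, $Z$ is a nondegenerate hlc continuum.

Fix a metric on $Z$, and let $\pi:Y\to Z$ be the quotient map. The function $L\mapsto\diam\pi(L)$ is continuous on $C(Y)$ and vanishes on $\cA$. It is therefore at most $\varepsilon/3$ on $\cS_j$ for large $j$. Since $\cS_j$ is invariant, \eqref{chain} gives (S).
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
We keep the notation $Z,g,\pi$, and denote the metric on $Z$ by $d$.

(i) Suppose that $p$ is a fixed point, and put $q=\pi(p)$. Choose $t>0$ such that some point of $Z$ is at distance greater than $3t$ from $q$. The set
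\[
K=\{y\in Z:d(g^n(y),q)\le2t\text{ for all }n\ge0\}
\]
is closed and invariant. Let $z$ be transitive for $g$. Take $k$ and $J\ni z,g^k(z)$ from (S) with $\varepsilon=t$. Some $g^n(z)$ is at distance greater than $3t$ from $q$, so $J\cap K=\emptyset$. By Lemma \ref{rec}(a), all the sets $g^i(J)$ miss $K$. By the same lemma $g^{-1}(q)=\{q\}$, so
\[
c=d\bigl(q,\ g(Z\setminus B(q,t))\bigr)>0.
\]

Let $M\ge1$. The orbit of $z$ leaves $B(q,t)$ and later comes arbitrarily close to the fixed point $q$. Hence there are $n<m$ such that
\begin{gather*}
g^n(z)\notin B(q,t),\qquad g^i(z)\in B(q,t)\quad(n<i\le m+k+M),\\
d(g^i(z),q)<c/2\quad(m\le i<m+k).
\end{gather*}
Let $\Lambda_M$ be the union of the sets $g^i(J)$ with $n<i<m+k$ and $i\equiv n+1\pmod k$. It is a continuum, since $g^i(J)$ meets $g^{i+k}(J)$. It contains $g^{n+1}(z)$ and a point of $B(q,c/2)$, so its diameter is at least $c/2$. Moreover, $g^j(\Lambda_M)$ lies within distance $2t$ of $q$ for $0\le j\le M$. A subsequence of $(\Lambda_M)$ therefore converges to a nondegenerate continuum in $K$. As every $\Lambda_M$ misses $K$, this contradicts Theorem \ref{conv}.

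(ii) Now $g$ is minimal. Let $\varepsilon>0$, and take $k$ from (S). Since $g$ has no periodic point, $\delta=\min_yd(y,g^k(y))$ is positive. The continua $J$ with $\diam J\ge\delta$ and $\sup_n\diam g^n(J)\le\varepsilon$ form a compact family which covers $Z$. By Lemma \ref{hlc}(c), $Z$ is a finite union of closed sets all of whose iterates have diameter at most $3\varepsilon$. Sufficiently close points lie in two such sets that meet, so their orbits stay within $6\varepsilon$ of each other. Thus $g$ is equicontinuous.

A minimal equicontinuous map is conjugate to a translation of a compact metrizable abelian group. By Pontryagin's theorem \cite{Po}, such a group, if connected and locally connected, is a finite or countable product of circles. Since $Z$ is nondegenerate and hlc, it is a single circle, and $g$ is conjugate to an irrational rotation.

It remains to show that $\pi$ is injective. A limit of fibers of $\pi$ lies in one fiber. So, by Theorem \ref{conv}, only finitely many fibers have diameter above any given positive number. In particular only countably many are nondegenerate. Hence the union $Y_1$ of the one-point fibers contains an orbit, and is dense.

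Take distinct $a,b\in Y_1$, and let $I$ be either arc of $Z$ with endpoints $\pi(a),\pi(b)$. The continuum $\pi^{-1}(I)$ contains an arc $A$ from $a$ to $b$. Since $\pi(A)=I$, the arc $A$ contains $Y_1\cap\pi^{-1}(I)$. This set is dense in $\pi^{-1}(I)$, because $\pi^{-1}(I)\setminus\{a,b\}$ is open. Hence $\pi^{-1}(I)=A$, and $Y$ is a circle. A nondegenerate fiber would now have nonempty interior and miss $Y_1$, which is impossible.
\end{proof}

\section{\bf Proof of Theorem \ref{main} and Corollary \ref{count}}

We first use Theorem \ref{trans}(i) to show that closed invariant sets are stable.

\begin{lem}\label{stable}
Let $f$ be a pointwise-recurrent map of a hlc continuum $X$, and let $M$ be a nonempty closed invariant set. For every neighborhood $U$ of $M$ there is a neighborhood $V$ of $M$ with $f^n(V)\subset U$ for all $n\ge0$.
\end{lem}

\begin{proof}
By Lemma \ref{hlc}(d), we may collapse $M$ and assume that it is a fixed point $p$. Put $\rho(y)=\sup_{n\ge0}d(f^n(y),p)$. For $t>0$, call an invariant continuum $Y\ni p$ \emph{$t$-unstable} if for every $\eta>0$ it contains a point $y$ with $d(y,p)<\eta$ and $\rho(y)>t-\eta$. If the lemma fails, $X$ is $t$-unstable for some $t>0$.

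We shall use the following observation. Let $K\subset Y$ be invariant continua and $y\in Y\setminus K$. Suppose that every component of $Y\setminus K$ met by the orbit of $y$ has diameter at most $\eta$. Then
\begin{equation}\label{shadow}
\text{some $z\in K$ satisfies $d(f^n(y),f^n(z))\le\eta$ for all $n\ge0$.}
\end{equation}
Indeed, take for $z$ a point of $K$ in the closure of the component of $y$, and recall that $Y\setminus K$ is invariant.

Consider a nested collection of $t$-unstable continua $Y_\alpha$, with intersection $K$. Given $\eta>0$, Lemma \ref{hlc}(a) provides $\alpha$ such that all components of $Y_\alpha\setminus K$ have diameter at most $\eta$. By \eqref{shadow}, $K$ contains a point $z$ with $d(z,p)<2\eta$ and $\rho(z)>t-2\eta$. So $K$ is $t$-unstable. By Zorn's lemma there is a minimal $t$-unstable continuum $Y$. It is nondegenerate.

\smallskip
\textit{Claim 1. Every invariant continuum $K$ with $p\in K\subsetneq Y$ is nowhere dense in $Y$.}

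As $K$ is not $t$-unstable, there is $\eta>0$ such that no $z\in K$ has both $d(z,p)<2\eta$ and $\rho(z)>t-2\eta$. Choose $y_j\in Y$ with $d(y_j,p)<1/j$ and $\rho(y_j)>t-1/j$. For large $j$ we have $y_j\notin K$, and by \eqref{shadow} the orbit of $y_j$ meets a component of $Y\setminus K$ of diameter greater than $\eta$. By Lemma \ref{hlc}(b), one component $C$ serves for infinitely many $j$. Apply Lemma \ref{rec} with $E=\overline C$. The closed invariant set $E^*$ contains these $y_j$, hence also $p$, so it is a $t$-unstable continuum. By minimality $E^*=Y$. Since $E^*\subset\overline{Y\setminus K}$, the claim follows.

\smallskip
\textit{Claim 2. The map $f|_Y$ has a dense orbit.}

Let $O$ be a nonempty connected open subset of $Y$. Take $k\ge1$ such that $f^k(O)$ meets $O$. The closure $E$ of $\bigcup_{j\geq0}f^{kj}(O)$ is a continuum with $f^k(E)\subset E$, and $E^*$ is the closure of $\bigcup_{n\ge0}f^n(O)$. If $p\notin E^*$, the component of $Y\setminus E^*$ containing $p$ is open and invariant. Its closure misses $O$, contrary to Claim 1. So $p\in E^*$, and $E^*$ is an invariant continuum with nonempty interior. By Claim 1, $E^*=Y$. As $O$ is arbitrary, Baire's theorem gives a dense orbit.

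\smallskip
Since $p\in Y$ is fixed, Claim 2 contradicts Theorem \ref{trans}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Maps satisfying (1) or (2) are clearly pointwise-recurrent. Conversely, let $f$ be pointwise-recurrent. We may assume that $X$ is nondegenerate. If $f$ is minimal, then (1) holds by Theorem \ref{trans}(ii). So assume that $f$ is not minimal.

For a minimal set $M$, put
\[
\varphi_M(x)=\sup_{n\ge0}d(f^n(x),M)=\max_{y\in\omega_f(x)}d(y,M).
\]
The first expression shows that $\varphi_M$ is lower semicontinuous. Lemma \ref{stable}, applied to $\omega_f(x)$, shows that it is upper semicontinuous at $x$. It satisfies $\varphi_M\circ f=\varphi_M$ and vanishes exactly on $M$. Given $x\in X$, choose a minimal set $M\subset\omega_f(x)$. Since $\varphi_M$ is constant on $\omega_f(x)$, we get $x\in M$. Thus $X$ is a union of minimal sets.

Fix a minimal set $M$ and $\varepsilon>0$, and take $\delta$ from Lemma \ref{hlc}(a) with $K=M$. The set $W=\{0<\varphi_M<\delta\}$ is open and invariant, and its components have diameter less than $\varepsilon$. Let $V$ be the union of the components of $\{\varphi_M<\delta\}$ that meet $M$. It is an open neighborhood of $M$, and $V\ne M$ because $X$ is connected and $M\neq X$.

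Let $y\in V\setminus M$. Follow an arc in $V$ from $y$ to $M$ up to its first point $x_y$ in $M$. Then $x_y$ lies in the closure of the component of $W$ containing $y$, so
\begin{equation}\label{near}
d(f^n(y),f^n(x_y))\le\varepsilon\qquad(n\ge0).
\end{equation}
Fix one such component $C$, and take $k\geq1$ with $f^k(C)\subset C$. The closed invariant set $\bigcup_{i<k}f^i(\overline C)$ meets $M$, so it contains $M$. Each $f^i(\overline C)$ is invariant under $f^k$ and has diameter at most $\varepsilon$. Hence $d(f^{kn}(x),x)\le\varepsilon$ for all $x\in M$ and $n\geq0$. With \eqref{near} this gives
\[
d(f^{kn}(y),y)\le3\varepsilon\qquad(y\in V,\ n\ge0).
\]
Cover $X$ by finitely many such sets $V$, and multiply the corresponding integers $k$. This shows that $f$ is regularly almost periodic. If $f(x)=f(y)$, then $d(x,y)\le6\varepsilon$ for every $\varepsilon$, so $f$ is injective. It is onto by Lemma \ref{rec}(a). Thus (2) holds.

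We turn to the remaining assertions in case (2). For $\varepsilon$ and $k$ as in the definition of regular almost periodicity, $f^{kn+i}$ is uniformly within $\varepsilon$ of $f^i$ for all $n\in\mathbb Z$. So $\{f^n:n\in\mathbb Z\}$ is equicontinuous, and its uniform closure $G$ is a compact abelian group of homeomorphisms. The closure $H_k$ of $\{f^{kn}:n\in\mathbb Z\}$ is a closed subgroup of finite index whose elements move points by at most $\varepsilon$. Hence $G$ has arbitrarily small open subgroups. Each orbit closure is a quotient of $G$, so it is finite or carries an adding machine.

Finally, let $x$ be a local cut point. Choose a connected open set $U\ni x$ with $U\setminus\{x\}=A\cup B$, where $A,B$ are disjoint, open and nonempty. Choose a connected open set $V\ni x$ with $\overline V\subset U$, and points $a\in V\cap A$, $b\in V\cap B$. Take $H=H_k$ so close to the identity that
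\[
H\overline V\subset U,\qquad Ha\subset A,\qquad Hb\subset B,\qquad a,b\notin Hx.
\]
Suppose that $y\in Hx\setminus\{x\}$. There is an arc in $V$ starting at $a$ which meets the compact set $Hx$ only at its other endpoint $x_1$. Choose $h\in H$ with $h(x_1)=y$. The image of this arc under $h$ lies in $U$, joins $h(a)\in A$ to $y$, and meets $Hx$ only at $y$. It therefore avoids $x$, so $y\in A$. The same argument gives $y\in B$, which is absurd. Hence $Hx=\{x\}$ and $f^k(x)=x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The ``if'' part is immediate. If $f$ is pointwise-recurrent, case (2) of Theorem \ref{main} holds. The orbit closure of a non-periodic point would be uncountable and contain no periodic point, hence no local cut point. This is excluded by the hypothesis.
\end{proof}

\section{\bf Proof of Theorem \ref{sharp}}

We blow up an orbit of an adding machine by taking the closure of the graph of a discontinuous function, in the spirit of \cite{Fl} and \cite{DST}. Grids are inserted to keep the result locally connected.

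For $n\ge1$, let $G_n$ be the grid in the square $\{(u,s):0\le u,s\le1\}$ formed by the lines $u=i2^{-n}$ and $s=i2^{-n}$, $0\le i\le2^n$. Take a copy $G_{n,v}$ of $G_n$ for each $v\in\mathbb Z/2^n\mathbb Z$. Identify $(u,0)\in G_{n+1,w}$ with $(u,1)\in G_{n,v}$ whenever $w\equiv v\pmod{2^n}$. Identify also the bottom sides of $G_{1,0}$ and $G_{1,1}$. We obtain a connected, locally finite graph $\Gamma$ whose ends are the $2$-adic integers $\mathbb Z_2$.

Let $Y=\Gamma\cup\mathbb Z_2$ be the end compactification. Let $D_{n,v}$ consist of the grids $G_{m,w}$ with $m\ge n$ and $w\equiv v\pmod{2^n}$, together with the ends congruent to $v$ modulo $2^n$. The sets $D_{n,e}$, $n\geq1$, form a neighborhood base at an end $e$. Thus $Y$ is a locally connected continuum, and it has a base of open sets whose boundaries are finite subsets of $\Gamma$. Define a homeomorphism $\tau$ of $Y$ by sending $G_{n,v}$ to $G_{n,v+1}$, preserving coordinates, and sending each end $e$ to $e+1$. Then $\tau^{2^n}(y)\to y$ for all $y\in Y$.

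Choose a sequence $(a_n)$ dense in $[0,1]$. Define a continuous function $h:Y\setminus\{0\}\to[0,1]$ by
\[
h=\begin{cases}
u&\text{on }G_{n,0},\\
(1-s)u+sa_n&\text{on }G_{n,2^{n-1}},\\
a_n&\text{on the rest of }D_{n,2^{n-1}}.
\end{cases}
\]
With $\mathbb T=\mathbb R/\mathbb Z$, put
\[
X=\{(y,(t_j)_{j\ge0})\in Y\times\mathbb T^{\mathbb Z_+}:\ t_j=h(\tau^j(y))\bmod1\text{ whenever }\tau^j(y)\ne0\},
\]
and let $f(y,(t_j))=(\tau(y),(t_{j+1}))$. The space $X$ is compact and $f(X)\subset X$. The fiber of $X\to Y$ over the end $-j$, $j\ge0$, is a circle $S_j$ parametrized by $t_j$. All other fibers are points. Hence $X$ is a continuum.

\smallskip
\textit{Claim 1. The map $f$ is pointwise-recurrent, not injective and not equicontinuous.}

A point forming a whole fiber is recurrent, because $\tau^{2^n}(y)\to y$. Let $\xi\in S_j$. As $n\to\infty$, every coordinate of $f^{2^{n-1}}(\xi)$ other than $t_j$ tends to the corresponding coordinate of $\xi$. The coordinate $t_j$ equals $h(2^{n-1})=a_n$ modulo $1$. Since $(a_n)$ is dense, $\xi$ is recurrent. Finally, $f(S_0)$ is a point, and $f^j(S_j)=S_0$ although $\diam S_j\to0$.

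\smallskip
\textit{Claim 2. The continuum $X$ is locally connected and rational.}

Let $X_0=\{(y,t)\in Y\times\mathbb T:\ y=0\text{ or }t=h(y)\bmod1\}$. Define $\psi_j:X\to X_0$ by $\psi_j(y,(t_i))=(\tau^j(y),t_j)$. These are continuous surjections with connected fibers. Their fibers are points, except over some points $(y,t)$ with $y\in\mathbb Z_2\setminus\{0\}$. Each point of $X$ is a whole fiber of some $\psi_j$. So it suffices to show that each point of $X_0$ has
\begin{itemize}
\item[(a)] arbitrarily small connected neighborhoods;
\item[(b)] arbitrarily small open neighborhoods with countable boundary containing no point over $\mathbb Z_2\setminus\{0\}$.
\end{itemize}
This is clear off $\{0\}\times\mathbb T$, where $X_0$ is homeomorphic to $Y\setminus\{0\}$.

For (a) at points of $\{0\}\times\mathbb T$, it is enough to join each point over $D_{n,0}\setminus\{0\}$ to $\{0\}\times\mathbb T$ by a connected set over $D_{n,0}$, along which $t$ stays within $3\cdot2^{-n}$ of its initial value. There are three cases.
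\begin{itemize}
\item[-] From a point of $G_{m,0}$, $m\ge n$, move along an edge to a vertical line. Then go up through $G_{m,0},G_{m+1,0},\dots$. The function $h$ is constant on this vertical ray, which converges to a point of $\{0\}\times\mathbb T$.
\item[-] For a point of $G_{m,2^{m-1}}$, $m>n$, consider the level set of $(1-s)u+sa_m$ through it in the full square. This set is connected and reaches the bottom side. The boundaries of the closed grid cells it meets form a connected graph, on which $h$ differs from its initial value by at most $2^{1-m}$. We thus reach the bottom side, which lies in $G_{m,0}$.
\item[-] The rest of $D_{m,2^{m-1}}$, together with the top side of $G_{m,2^{m-1}}$, is a connected set on which $h=a_m$. This leads back to the previous case.
\end{itemize}

For (b), use the sets $X_0\cap(O\times I)$. Here $O\ni0$ is open with finite boundary in $\Gamma$, and $I\subset\mathbb T$ is an open arc. We choose the endpoints of $I$ outside the countable set of values, modulo $1$, that $h$ takes on whole edges. This set includes all the $a_n$. Since $h$ is affine on each edge, the boundary is as required.

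\smallskip
\textit{Claim 3. The point $\xi\in S_0$ with $t_0=0$ is a non-periodic local cut point.}

It is not periodic, since it lies over an end. Let $N\subset X$ be the open set defined by $t_0\in(-\frac14,\frac14)$ modulo $1$. Then $N\setminus\{\xi\}$ is the disjoint union of the two open sets
\begin{gather*}
\{y\ne0,\ h(y)<\tfrac14\}\cup\{y=0,\ 0<t_0<\tfrac14\},\\
\{y\ne0,\ h(y)>\tfrac34\}\cup\{y=0,\ -\tfrac14<t_0<0\}.
\end{gather*}
The component of $N$ containing $\xi$ is open and meets both sets, so $\xi$ separates it.

\smallskip
This proves the first assertion of Theorem \ref{sharp}. For the second, let $j$ range over $\mathbb Z$ in the definition of $X$. Then $f$ is a homeomorphism, and all the arguments above, except the one for non-injectivity, apply unchanged. \qed

\end{document}
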